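\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title[Finite sections and normal operators]{Finite sections and normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction.}

Let $N=(N_1,\dots,N_k)$ be a tuple of commuting normal operators, and
suppose that $N$ solves an equation $F(N)=M$ modulo the compact
operators $\mathbb K$, where $M$ is normal and $F$ maps the joint
spectrum of $N$ continuously onto the spectrum of $M$. By a theorem of
Manuilov and Thomsen, \cite{MT}, a compact perturbation turns $N$ into
a commuting normal tuple which solves the equation to any prescribed
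accuracy in norm. They obtained this from a relative version of the
extension theory of Brown, Douglas and Fillmore, \cite{BDF}. Their
argument passes through absorbing $*$-homomorphisms, a six-term exact
sequence, the uniqueness theorem of Dadarlat and Eilers, \cite{DE},
and the universal coefficient theorem, \cite{RS}.

The aim of this note is to derive the same result directly from the
spectral theorem. No K-theory, extension theory or theorem on almost
commuting matrices is used, and the two classical facts about compact
perturbations that we need are proved along the way.

The argument runs as follows. After a compact perturbation $N$ is
diagonal, and then $M$ is diagonal plus compact. Hence $M$ is close to
the direct sum of a large finite section of $M$ and a tail of the
diagonal operator $F(N)$. On the tail there is nothing to do. If the
finite section is close to a normal matrix, we solve the equation
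there one eigenvalue at a time. So everything depends on showing that
the large finite sections of $M$ are close to normal matrices. To see
this we write $M=S+iT$ and round $S$ to an operator with finite
spectrum. Rounding down would give an operator which commutes with $T$,
but which need not be diagonal plus compact. We therefore round up on a
part of each spectral subspace of $S$. The diagonal part of $S$
dictates this part modulo $\mathbb K$, and after discarding finitely
many dimensions it almost reduces $T$. The rounded operator is then
diagonal plus compact and almost commutes with $T$, and because of the
gaps in its spectrum an average makes the finite sections commute
exactly.

The statement about finite sections, Proposition \ref{sections} below,
is a special case of Lin's theorem that almost normal matrices are
uniformly close to normal ones, \cite{L}, \cite{FR1}. It is also closely
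related to the approximation theorems for normal elements in
$C^*$-algebras of real rank zero in \cite{FR2} and \cite{FS}. Quoting
these results would only move the difficulty: the proofs in \cite{FR1},
\cite{FR2} and \cite{FS} cut holes in a planar spectrum until it is
one-dimensional, and then cut up what remains. We avoid this because
the spectral projections of $S$ commute exactly with $T$. The idea of
looking for projections which lie between spectral projections of one
self-adjoint operator and almost commute with another is taken from
Davidson, \cite{D1}; see \cite{He} for a recent account. The use of
finite-dimensional blocks in place of extension theory goes back to
Berg and Davidson, \cite{BD}. The contribution of this note is the
reduction to finite sections, and the short construction of
Davidson's projections in this situation, Lemmas \ref{lift} and
\ref{round}. Together they give the following, which is Theorem 1.1 of
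\cite{MT}.

\begin{thm}[Manuilov and Thomsen]\label{main}
Consider a tuple $N=(N_1,\dots,N_k)$ of commuting bounded normal
operators with joint spectrum $\sigma(N)$, a bounded normal operator
$M$, and a continuous surjection $F:\sigma(N)\to\sigma(M)$. Assume that
$F(N)-M$ is compact, and let $\epsilon>0$. Then there is a tuple
$N^\epsilon=(N_1^\epsilon,\dots,N_k^\epsilon)$ of commuting normal
operators, with $\sigma(N^\epsilon)\subseteq\sigma(N)$, such that every
$N_j-N_j^\epsilon$ is compact and
$$
\left\|F(N^\epsilon)-M\right\|\leq\epsilon .
$$
\end{thm}

\section{Lifting a projection.}\label{sec2}

In this section and the next, $H$ is a separable infinite-dimensional
Hilbert space and $q:\mathbb L(H)\to Q=\mathbb L(H)/\mathbb K$ is the
quotient map. We write $1_\Delta$ for the characteristic function of a
set $\Delta$, and $x(j)$ for the $j$'th coordinate of
$x\in\mathbb C^k$. Note that
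$$
\|[P,T]\|=\|(1-P)TP\|
$$
when $P$ is a projection and $T$ is self-adjoint.

We first recall the Weyl--von Neumann--Berg theorem, \cite{Be},
\cite{Ha}, with its standard proof, cf.\ \cite{D2}.

\begin{lemma}\label{wvn}
Let $N$ be a $k$-tuple of commuting normal operators on $H$. There are
an orthonormal basis $e_1,e_2,\dots$ of $H$ and points
$x_1,x_2,\dots\in\sigma(N)$ such that the operators $D_j$ given by
$D_je_l=x_l(j)e_l$ satisfy $N_j-D_j\in\mathbb K$ for $j=1,\dots,k$.
\end{lemma}

\begin{proof}
Let $E$ be the spectral measure of $N$, and $v_1,v_2,\dots$ a dense
sequence in $H$. Choose successively finer finite partitions
$\mathcal P_n$, $n\geq0$, of $\sigma(N)$ into non-empty Borel sets of
diameter at most $2^{-n}$, and a point $x_\Delta$ in each of these sets
$\Delta$. Let $H_n$ be the span of the vectors $E(\Delta)v_m$ with
$\Delta\in\mathcal P_n$ and $m\leq n$. These finite-dimensional spaces
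increase from $H_0=0$ and have dense union.

For $\Delta\in\mathcal P_n$, the projection $E(\Delta)$ leaves both
$H_n$ and $H_{n+1}$ invariant. So $H_{n+1}\ominus H_n$ has an
orthonormal basis in which every vector lies in $E(\Delta)H$ for some
$\Delta\in\mathcal P_n$. Assign the point $x_\Delta$ to such a vector,
and let $\{e_l\}$ be the union of these bases. On $H_{n+1}\ominus H_n$
the operator $D_j$ agrees with
$\sum_{\Delta\in\mathcal P_n}x_\Delta(j)E(\Delta)$, which is within
$2^{-n}$ of $N_j$. Hence $N_j-D_j$ is a norm-convergent sum of finite
rank operators.
\end{proof}

\begin{lemma}\label{lift}
Let $T\in\mathbb L(H)$ be self-adjoint, $G\in\mathbb L(H)$ a
projection, and $p\leq q(G)$ a projection in $Q$ which commutes with
$q(T)$. For every $\eta>0$ there is a projection $P\leq G$ such that
$q(P)=p$ and $\|[P,T]\|\leq\eta$.
\end{lemma}

\begin{proof}
We may assume that $p\neq0$. First lift $p$ in the usual way: Choose a
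self-adjoint $C=GCG$ with $q(C)=p$, and set
$P_0=1_{(1/2,\infty)}(C)\leq G$. Since $C^2-C$ is compact and
$|1_{(1/2,\infty)}(t)-t|\leq2|t^2-t|$ for all real $t$, we have
$q(P_0)=p$.

By Lemma \ref{wvn}, applied to the self-adjoint operator $P_0TP_0$ on
$P_0H$, there are an orthonormal basis $f_1,f_2,\dots$ of $P_0H$ and an
operator $\Lambda=P_0\Lambda P_0$, diagonal in this basis, such that
$P_0TP_0-\Lambda$ is compact. As $[P_0,T]$ is compact, so is
$K=TP_0-\Lambda$. Let $P_n\leq P_0$ be the projection onto the closed
span of $f_{n+1},f_{n+2},\dots$. Then $q(P_n)=p$ and
$(1-P_n)\Lambda P_n=0$, so that
$$
\|[P_n,T]\|=\|(1-P_n)TP_n\|\leq\|KP_n\| .
$$
This tends to $0$, because $K$ is compact and $P_n\to0$ strongly. Take
$P=P_n$ with $n$ large.
\end{proof}

\section{Finite sections of a normal operator.}\label{sec3}

Fix an orthonormal basis $e_1,e_2,\dots$ of $H$, and let $R_n$ be the
projection onto the span of $e_1,\dots,e_n$. Let $\mathcal E$ be the
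$*$-algebra of operators $A+K$, where $A$ is bounded and diagonal in
this basis and $K$ is compact. The algebra $q(\mathcal E)$ is abelian.
Since $R_n$ commutes with $A$ and tends strongly to $1$,
\begin{equation}\label{qd}
\lim_{n\to\infty}\|[R_n,C]\|=0\quad\text{for all } C\in\mathcal E .
\end{equation}

\begin{lemma}\label{round}
Let $S,T\in\mathcal E$ be commuting self-adjoint operators, and let
$\eta>0$. There is a self-adjoint $Z\in\mathcal E$ such that
\begin{enumerate}
\item[i)] $\sigma(Z)\subseteq\mathbb Z$,
\item[ii)] $\|Z-S\|\leq1$, and
\item[iii)] $\|[Z,T]\|\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
After adding an integer to $S$ we may assume that $0\leq S\leq m$ for
some $m\in\mathbb N$. Choose a self-adjoint diagonal operator $S_0$ with
$q(S_0)=q(S)$. For integers $j\geq0$ set
$$
E_j=1_{[j,\infty)}(S),\qquad G_j=E_j-E_{j+1},\qquad
C_j=1_{[j+\frac12,\infty)}(S_0).
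$$
The $E_j$'s commute with $T$, and the $C_j$'s are diagonal. Given $j$,
there are continuous functions $g,h$ on $\mathbb R$ such that
$$
1_{[j+1,\infty)}\leq g\leq1_{[j+\frac12,\infty)}\leq h\leq1_{[j,\infty)} .
$$
Since $q(g(S))=q(g(S_0))$ and $q(h(S))=q(h(S_0))$, it follows that
$$
q(E_{j+1})\leq q(C_j)\leq q(E_j).
$$
Thus $p_j=q(C_j)-q(E_{j+1})$ is a projection under $q(G_j)$. It commutes
with $q(T)$, because $E_{j+1}$ commutes with $T$ and $q(\mathcal E)$ is
abelian. Lemma \ref{lift} gives a projection $P_j\leq G_j$ with
$q(P_j)=p_j$ and $\|[P_j,T]\|\leq\eta$. Set
$$
Z=\sum_{j=0}^m\left(E_{j+1}+P_j\right).
$$
Then $Z-\sum_{j=0}^mC_j$ is compact, so $Z\in\mathcal E$. The
decomposition $H=\bigoplus_{j=0}^mG_jH$ reduces $S$, $T$ and $Z$. On
$G_jH$ we have $Z=j+P_j$, while $j\leq S\leq j+1$. This gives i), ii)
and iii).
\end{proof}

\begin{prop}\label{sections}
Let $M\in\mathcal E$ be normal, and let $\epsilon>0$. For all
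sufficiently large $n$ there is a normal operator $B$ on $R_nH$ such
that $\|R_nMR_n-B\|\leq\epsilon$.
\end{prop}

\begin{proof}
By scaling $M$ we may assume that $\epsilon=2$. Write $M=S+iT$ with
$S,T\in\mathcal E$ self-adjoint and commuting, and take $Z$ from Lemma
\ref{round} with $\eta=\frac14$. By (\ref{qd}),
$\delta_n=\|(1-R_n)ZR_n\|$ tends to $0$. Let $S_n,T_n,Z_n$ be the
compressions of $S,T,Z$ to $R_nH$. Then
$$
\|Z_n-S_n\|\leq1,\qquad\|[Z_n,T_n]\|\leq\tfrac14+2\delta_n\|T\| .
$$
If $v$ is a unit eigenvector of $Z_n$ with eigenvalue $\lambda$, then
$$
\dist(\lambda,\mathbb Z)\leq\|(Z-\lambda)v\|=\|(1-R_n)Zv\|\leq\delta_n .
$$
Replacing each eigenvalue of $Z_n$ by a nearest integer, we therefore
get a self-adjoint operator $W_n$ on $R_nH$ with integer spectrum and
$$
\|W_n-S_n\|\leq1+\delta_n,\qquad
\|[W_n,T_n]\|\leq\tfrac14+4\delta_n\|T\| .
$$
The unitary group $U_t=\exp(2\pi itW_n)$ has period $1$. Hence the
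self-adjoint operator
$$
T_n'=\int_0^1U_tT_nU_t^*\,dt
$$
commutes with every $U_t$, and so with $W_n$. The derivative of
$t\mapsto U_tT_nU_t^*$ has norm $2\pi\|[W_n,T_n]\|$, which gives
$\|T_n'-T_n\|\leq\pi\|[W_n,T_n]\|$. Thus $B=W_n+iT_n'$ is normal, and
$$
\|R_nMR_n-B\|\leq1+\delta_n+\pi\left(\tfrac14+4\delta_n\|T\|\right).
$$
The right-hand side tends to $1+\frac\pi4<2$.
\end{proof}

\section{Normal operators.}\label{sec4}

Theorem \ref{main} is the case $X=\sigma(N)$, $F(X)=\sigma(M)$ of the
next statement, in which the Hilbert space $H$ is arbitrary.

\begin{thm}\label{general}
Let $N$ be a $k$-tuple of commuting normal operators on $H$, let
$X\subseteq\mathbb C^k$ be a compact set containing $\sigma(N)$, and let
$F:X\to\mathbb C$ be continuous. Let $M$ be a normal operator such that
$\sigma(M)\subseteq F(X)$ and $F(N)-M\in\mathbb K$. For every
$\epsilon>0$ there is a $k$-tuple $N^\epsilon$ of commuting normal
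operators such that $\sigma(N^\epsilon)\subseteq X$,
$N_j-N_j^\epsilon\in\mathbb K$ for all $j$, and
$\|F(N^\epsilon)-M\|\leq\epsilon$.
\end{thm}

\begin{proof}
Assume first that $H$ is separable and infinite-dimensional. Take
$\{e_l\}$, $\{x_l\}$ and $D=(D_1,\dots,D_k)$ from Lemma \ref{wvn}, and
use this basis to define $R_n$ and $\mathcal E$. The operator $A=F(D)$
is diagonal, and $q(A)=F(q(D))=F(q(N))=q(M)$. So $K=M-A$ is compact and
$M\in\mathcal E$. Since
$$
M-\left(R_nMR_n+A(1-R_n)\right)=K-R_nKR_n
$$
tends to $0$ in norm, Proposition \ref{sections} gives an $n$ and a
normal operator $B$ on $R_nH$ such that $M'=BR_n+A(1-R_n)$ satisfies
$\|M-M'\|\leq\epsilon/2$.

Let $f_1,\dots,f_n$ be an orthonormal basis of $R_nH$ with
$Bf_l=\beta_lf_l$. As $M$ is normal,
$$
\dist(\beta_l,\sigma(M))\leq\|(M-\beta_l)f_l\|=\|(M-M')f_l\|
\leq\epsilon/2 .
$$
Since $\sigma(M)\subseteq F(X)$, there are points $y_1,\dots,y_n\in X$
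with $|F(y_l)-\beta_l|\leq\epsilon/2$. Define $N_j^\epsilon$ by
$$
N_j^\epsilon f_l=y_l(j)f_l\quad(l\leq n),\qquad
N_j^\epsilon e_l=x_l(j)e_l\quad(l>n).
$$
These operators are diagonal in a common orthonormal basis, so they are
normal and commute, and their joint spectrum lies in $X$. Each
$N_j^\epsilon-D_j$ has finite rank, so $N_j-N_j^\epsilon$ is compact.
Finally, $F(N^\epsilon)-M'$ multiplies $f_l$ by $F(y_l)-\beta_l$ for
$l\leq n$, and annihilates $e_l$ for $l>n$. Hence
$\|F(N^\epsilon)-M'\|\leq\epsilon/2$ and
$\|F(N^\epsilon)-M\|\leq\epsilon$.

When $H$ is finite-dimensional, the previous paragraph applies with
$R_n=1$ and $B=M'=M$. When $H$ is not separable, choose a separable
closed subspace $H_0$ which reduces the $N_j$'s and contains the ranges
of the compact operator $M-F(N)$ and its adjoint. Then $H_0$ reduces
$M$, and $M=F(N)$ on $H_0^\perp$. Apply what we have proved to the
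restrictions to $H_0$, with the same $X$ and $F$, and leave $N$
unchanged on $H_0^\perp$.
\end{proof}

\begin{remark}
In \cite{MT} the fact that $\sigma(M)$ lies in the plane enters through
its K-theory. Here it enters through the decomposition $M=S+iT$. Once
$S$ has been cut into strips, only the self-adjoint operator $T$ is
left. Its compressions are again self-adjoint, and this is what allows
the use of Lemma \ref{wvn} in the proof of Lemma \ref{lift}.
\end{remark}

\begin{remark}
If $H$ is separable and the $N_j$'s are diagonal in a common orthonormal
basis, one can take $D=N$, and the perturbations then have finite rank.
The other results of \cite{MT}, namely the relative extension theory
and the existence, under an extra hypothesis on $\sigma(M)$, of
continuous paths of approximate solutions, are neither used nor
reproved here.
\end{remark}

\end{document}
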